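\documentclass[11pt,a4paper]{article}

\usepackage[a4paper,text={150mm,240mm},centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Vel}{\mathbb{U}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Fock}{\mathscr{F}}
\newcommand{\Hil}{\mathscr{H}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ph}{ph}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Poincar\'e invariant particle creation and annihilation via interior-boundary conditions in 1+2 dimensions}
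\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Interior-boundary conditions (IBCs) describe particle creation at point sources without an ultraviolet cutoff. The known IBC models for Dirac particles are not Lorentz invariant, and beyond one space dimension their point sources are fixed in an external field. Here, we construct a multi-time IBC model in 1+2 dimensions which is exactly Poincar\'e invariant and has neither an ultraviolet nor a particle number cutoff. In it, $N$ quantum point sources emit and absorb bosons which obey the Dirac equation. Two ingredients make this possible: the wave function changes sign when a boson encircles a source, and the sources obey an infinite-component analog of the Dirac equation with timelike velocities. We prove that the multi-time equations have unique solutions, that these define a causal and unitary evolution between all smooth spacelike Cauchy surfaces, and that bosons are created and act back on the sources. We also show that the boundary values on which the IBC rests disappear if either ingredient is removed. As in earlier multi-time Dirac models, the energy is not bounded below.
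\end{abstract}

\section{Introduction} \label{sec:intro}

A point source creates particles in a state which is not square integrable. This is the simplest form of the ultraviolet (UV) problem of quantum field theory. Teufel and Tumulka \cite{TT} proposed to replace the singular creation operator by an \textit{interior-boundary condition} (IBC). Such a condition ties the $(n+1)$-particle wave function, at configurations where a particle meets the source, to the $n$-particle wave function. For non-relativistic particles, it leads to explicit self-adjoint Hamiltonians without a cutoff, also for moving sources \cite{LSTT,LS}.

A relativistic version requires wave functions with one spacetime argument per particle, i.e., \textit{multi-time wave functions} \cite{DFP,PT}. Lienert and Nickel \cite{LN} were the first to combine the two concepts. They proved existence, uniqueness and probability conservation for Dirac particles in 1+1 dimensions which can split and merge. Their model has a maximal particle number, and its coupling matrices single out a Lorentz frame. They left open whether a model with exchange bosons could be fully invariant, and whether IBCs can cure the UV problem for the Dirac equation in higher dimensions, where the wave function has to diverge at the source.

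Subsequent results have shown how difficult this is. By a theorem of Svendsen \cite{Sve}, the free Dirac operator admits no boundary conditions on sets of codimension two or more. Henheik and Tumulka \cite{HT} deduced that it admits no IBC at a point source in $\R^3$. They did obtain an IBC for a fixed source with a strong Coulomb potential and at most one created particle, but proved that it cannot even be rotation invariant. A Reissner--Nordstr\"om singularity can replace the Coulomb potential \cite{HPT}, and boundaries of codimension one are treated in \cite{STT}. On the multi-time side, the emission--absorption model of Petrat and Tumulka \cite{PT} and the model of Dirac, Fock and Podolsky have been constructed with a UV cutoff that breaks Lorentz invariance \cite{LNT,DN}. The covariant electron--photon model of \cite{KLT} lives in 1+1 dimensions and has a fixed particle number.

Thus the following questions remain.
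\begin{enumerate}
\item Can particle creation by IBCs be exactly Lorentz invariant?
\item Can this be achieved in more than one space dimension, with sources which are themselves quantum particles, and on the full Fock space?
\end{enumerate}
We answer both affirmatively, to our knowledge for the first time, by constructing an emission--absorption model $x \leftrightarrows x+y$ in 1+2 dimensions. As in \cite{PT,LNT}, the $y$-particles are bosons which obey the Dirac equation.

The model has two new ingredients. First, the wave function changes sign when a boson goes around a source. We call this the \textit{twist}; it amounts to an Aharonov--Bohm flux $\pi$ carried by each source. A fixed flux is known to destroy the essential self-adjointness of the Dirac operator \cite{Ger} and to shift angular momenta \cite{Wil}. It thus takes the role of the Coulomb potential in \cite{HT}, with two advantages. It exerts no force, so it can follow a moving source without acting at a distance. Moreover, the singular partial wave has angular momentum zero, so the coupling constant is a scalar.

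Second, the sources move with timelike velocities, so that the IBC can be imposed in their rest frames. Their wave function depends on a position and a velocity, and it is a sum over zigzag world lines as in Feynman's checkerboard \cite{FH}. Infinite-component wave equations with a positive density go back to Majorana \cite{Maj}, and a velocity variable plays the same role in Dudley's Lorentz invariant Markov processes \cite{Dud}.

\paragraph{Structure of the paper.} Sec.\ \ref{sec:multitime} introduces the wave functions. Sec.\ \ref{sec:static} treats one source at rest (Thm.\ \ref{thm:static}). Sec.\ \ref{sec:general} contains the full model, our main result on existence, uniqueness and probability conservation (Thm.\ \ref{thm:main}), and the statement that the model is interacting (Thm.\ \ref{thm:creation}). Poincar\'e invariance and causality are the subject of Sec.\ \ref{sec:li}. In Sec.\ \ref{sec:need}, we explain why both ingredients are needed. All proofs are collected in Sec.\ \ref{sec:proofs}, and Sec.\ \ref{sec:discussion} discusses the scope of the results.

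\section{Multi-time wave functions} \label{sec:multitime}

We set $\hbar=c=1$ and use the metric ${\rm diag}(1,-1,-1)$ on $\R^{1+2}$. With $\gamma^0=\sigma_3$ and $\gamma^0\gamma^k=\sigma_k$ for $k=1,2$, the Dirac Hamiltonian of mass $m\geq0$ is $H^{\rm Dirac}=-i\sigma_1\partial_1-i\sigma_2\partial_2+m\sigma_3$.

\subsection{Notation}

Cauchy surfaces $\Sigma$ are always smooth and spacelike, with future unit normal $\nu$ and area element $d\sigma$. For $A\subset\R^{1+2}$, let $J(A)=J^+(A)\cup J^-(A)$ be the union of its causal future and past. Its complement $A'$ consists of the points spacelike to all of $A$. The set of velocities is $\Vel=\{u: u\cdot u=1,\ u^0>0\}$, with the invariant measure $du=d^2\vu/u^0$, and $e_0=(1,0,0)$. We write $G$ for the universal cover of the proper orthochronous Poincar\'e group.

The bosonic Fock space over $\hh$ is $\Fock(\hh)$, with vacuum $\Omega$, number operator $\mathcal N$ and annihilation operators $a(w)$. The exponential vector $e(w)$ has the sectors $e_n(w)=w^{\otimes n}/\sqrt{n!}$. If $w$ ranges over a dense set, these vectors span a dense subspace. Second quantization and Weyl operators are given by
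\be
\Gamma(T)e(w)=e(Tw),\qquad W(f)e(w)=e^{-\|f\|^2/2-\langle f,w\rangle}\,e(w+f).
\ee

\subsection{The sources}

Fix a continuous, compactly supported function $K:[1,\infty)\to\R$. A free source has a scalar wave function $\phi(x,u)$ on $\R^{1+2}\times\Vel$ which obeys
\be \label{eq:source}
iu^\mu\partial_\mu\phi=M\phi,\qquad (M\phi)(x,u)=\int_\Vel K(u\cdot v)\,\phi(x,v)\,dv.
\ee
This equation is Poincar\'e invariant. The operator $M$ is symmetric and bounded by the $u$-independent number $\kappa=\int|K(u\cdot v)|\,dv$. Hence the future-directed current $\int u^\mu|\phi|^2du$ is conserved.

\paragraph{Remark.} In 1+1 dimensions, replacing $\Vel$ by the two null vectors $(1,\pm1)$ and $M$ by a multiple of their exchange turns \eqref{eq:source} into the Dirac equation. So $K$ is a mass term; it does not smear anything in space or time. For $K\neq0$, the operator $(u^0)^{-1/2}M(u^0)^{-1/2}$ is compact and nonzero, so $M\chi=\mu u^0\chi$ has a solution with $\mu\neq0$. The Lorentz transforms of $e^{-i\mu t}\chi(u)$ are the plane waves of an ordinary particle of mass $|\mu|$. Like Majorana's equation, \eqref{eq:source} also has solutions with spacelike momenta. Nevertheless, it propagates causally.

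\subsection{The bosons} \label{sec:bosons}

Fix the number $N\in\N$ of sources. For a spacelike vector $v$, put $\ph(v)=(v^1+iv^2)/|v^1+iv^2|$. The configuration space $\X$ of the sources consists of all $X=(x_1,...,x_N;\varepsilon_1,...,\varepsilon_N)$ with pairwise spacelike $x_j$ and complex numbers $\varepsilon_j$ such that
\be
\varepsilon_j^2=\prod_{k\neq j}\ph(x_j-x_k).
\ee
Thus each source carries a two-valued label. In expressions such as $X'$ and $\Sigma\setminus X$, we identify $X$ with the set $\{x_1,...,x_N\}$.

A \textit{twisted spinor} on $X'$ is a $\C^2$-valued function $\psi(y,\lambda)$, where
\be
y\in X',\qquad \lambda^2=\prod_{j=1}^N\ph(y-x_j),\qquad \psi(y,-\lambda)=-\psi(y,\lambda).
\ee
Locally, this is an ordinary spinor field up to a sign. Whenever points are moved, $\lambda$ and the $\varepsilon_j$ are continued continuously. This rule defines all partial derivatives, and it defines the action of $G$.

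The label $\varepsilon_j$ fixes a sign near the $j$-th source. On a convex neighborhood of $x_j$ which is spacelike to the other sources, let $\varepsilon_j(y)$ be the continuous square root of $\prod_{k\neq j}\ph(y-x_k)$ with $\varepsilon_j(x_j)=\varepsilon_j$. The substitution
\be \label{eq:localid}
\lambda=\varepsilon_j(y)\,e^{i\varphi/2},\qquad e^{i\varphi}=\ph(y-x_j),
\ee
identifies twisted spinors there with those for the single source $x_j$, i.e., with antiperiodic functions of $\varphi$. By continuity, this identification commutes with $G$.

If a Cauchy surface $\Sigma$ contains $X$, then $X'$ is a globally hyperbolic spacetime with Cauchy surface $\Sigma\setminus X$. We use two standard facts about the Dirac equation on such spacetimes \cite{Dim,BG}, applied to the double cover on which $\psi$ is defined.
\begin{itemize}
\item[(F1)] Smooth, compactly supported data on $\Sigma\setminus X$ determine a unique smooth solution on $X'$, which propagates causally. The product $\int_\Sigma\overline\psi_1\gamma^\mu\psi_2\,\nu_\mu\,d\sigma$ of two such solutions does not depend on $\Sigma\supset X$. The completion $\hh_X$ consists of locally square integrable solutions, and Cauchy data identify it with the twisted $L^2$ space of every $\Sigma\supset X$.
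\item[(F2)] For a twisted test spinor $F\in C_c^\infty(X')$, define $w_X(F)\in\hh_X$ by $\langle w_X(F),\psi\rangle=\int\overline F\psi\,d^3y$. This is a smooth solution supported in $J(\supp F)$. Every solution with smooth, compactly supported data is of this form, with $F$ supported arbitrarily close to the data. In particular, for open $A\subset\Sigma\setminus X$, the $w_X(F)$ with $F$ supported in the domain of dependence of $A$ are dense in $L^2(A)\subset\hh_X$.
\end{itemize}
A small displacement of $X$ requires $\Sigma$ to be changed only near the sources, and so it does not change the data of $w_X(F)$. We give the family $(\hh_X)$ the Borel structure generated by these sections.

\subsection{The wave function and its norm on Cauchy surfaces}

A multi-time wave function is a Borel section
\be
\Psi(X,u)\in\Fock(\hh_X),\qquad X\in\X,\quad u=(u_1,...,u_N)\in\Vel^N.
\ee
In other words, it is a sequence of functions $\Psi^{(n)}(X,u;y_1,...,y_n)$, $n\geq0$, which are symmetric in the $y_k\in X'$ and satisfy
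\be \label{eq:yeq}
\big(i\gamma_k^\mu\partial_{y_k^\mu}-m\big)\Psi^{(n)}=0,\qquad k=1,...,n.
\ee
It is essential that $\hh_X$ does not depend on the velocities. For this reason $M$ can act on the variable $u_j$; we then denote it by $M_j$.

For a Cauchy surface $\Sigma$, let $\Hil_\Sigma$ be the Hilbert space of sections over the configurations $X\subset\Sigma$, with the norm
\be \label{eq:norm}
\|\Psi\|_\Sigma^2=\int_{(\Sigma\times\Vel)^N}\ \sum_{\varepsilon}\|\Psi(X,u)\|^2\ \prod_{j=1}^N u_j\cdot\nu(x_j)\,d\sigma(x_j)\,du_j.
\ee
Writing the Fock norm as a sum of integrals over $\Sigma^n$ gives a positive density for the positions of all particles on $\Sigma$. This is the Born rule on Cauchy surfaces of \cite{LT}.

\section{A building block: one source at rest} \label{sec:static}

Consider a source which stays on the time axis, and let $\hh$ be the $L^2$ space of spinors on $\R^2\setminus\{0\}$ which are antiperiodic in the polar angle $\varphi$. Fix $\theta\in[0,2\pi)$ and put
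\be
\xi_+=\frac{1}{\sqrt{4\pi r}}\begin{pmatrix}e^{-i\varphi/2}\\ e^{i\varphi/2}\end{pmatrix},\qquad
\xi_-=\frac{e^{-i\theta}}{\sqrt{4\pi r}}\begin{pmatrix}e^{-i\varphi/2}\\ -e^{i\varphi/2}\end{pmatrix}.
\ee
Rotations act by $w(r,\varphi)\mapsto e^{-i\vartheta\sigma_3/2}w(r,\varphi-\vartheta)$, so \textit{$\xi_+$ and $\xi_-$ are rotation invariant}. No nonzero untwisted spinor field has this property.

Every $w\in\hh$ has an expansion $w=\sum_{l\in\mathbb Z}e^{il\varphi}(w_{l,+}(r)\xi_++w_{l,-}(r)\xi_-)$ with $\|w\|^2=\sum_{l,\pm}\int_0^\infty|w_{l,\pm}|^2dr$. A computation in polar coordinates gives
\be \label{eq:radial}
(H^{\rm Dirac}w)_{l,\pm}=\mp i\,\partial_rw_{l,\pm}+e^{\mp i\theta}\Big(m\pm\frac{il}{r}\Big)w_{l,\mp}.
\ee
For $l=0$, this is a Dirac operator on the half-line, with an outgoing component $w_{0,+}$ and an incoming component $w_{0,-}$.

To extract their boundary values, choose $0\leq\rho\in C_c^\infty(0,1)$ with $\int\rho=1$ and set
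\be \label{eq:bdelta}
b_\delta^\pm=\delta^{-1}\rho(r/\delta)\,\xi_\pm,\qquad B^\pm\Phi=\lim_{\delta\to0}a(b_\delta^\pm)\Phi.
\ee
Thus $(B^\pm\Phi)^{(n)}$ is $\sqrt{n+1}$ times the coefficient of the $r^{-1/2}$ singularity $\xi_\pm$ in one variable of $\Phi^{(n+1)}$. For a coupling constant $g\in\R$, consider the system
\begin{align}
i\partial_\tau\Phi&=H^{\rm free}\Phi-\tfrac{ig}{2}(B^++B^-)\Phi+Z, \label{eq:staticeq}\\
(B^+-B^-)\Phi&=g\,\Phi. \label{eq:staticibc}
\end{align}
Here $H^{\rm free}=\sum_kH_k^{\rm Dirac}$ acts away from the source, and \eqref{eq:staticibc} is the IBC. The inhomogeneity $Z$ will later be the mass term of the source.

Let $I$ be a compact interval and let $\Phi,Z:I\to\Fock(\hh)$ be bounded and Borel. We call $\Phi$ a solution if the following conditions hold.
\begin{itemize}
\item[(S1)] For each $n$, the limits $(B^\pm\Phi)^{(n)}$ exist weakly in $L^2$ over $I$, their norms grow at most exponentially in $n$, and the IBC holds for almost every $\tau$.
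\item[(S2)] For each $n\geq 0$ and $\vw=w_1\otimes\cdots\otimes w_n$ with twisted $w_k\in C_c^\infty(\R^2\setminus\{0\})$, the function $\langle\vw,\Phi^{(n)}(\tau)\rangle$ is absolutely continuous and obeys \eqref{eq:staticeq}, with $H^{\rm free}$ moved onto $\vw$.
\end{itemize}

\begin{theorem}[One source at rest] \label{thm:static}
There is a strongly continuous unitary group $V_\tau$ on $\Fock(\hh)$, independent of $\rho$, such that $\Phi$ solves \eqref{eq:staticeq}, \eqref{eq:staticibc} if and only if
\be \label{eq:duhamelstatic}
\Phi(\tau)=V_{\tau-\tau_0}\Phi(\tau_0)-i\int_{\tau_0}^\tau V_{\tau-s}Z(s)\,ds\qquad\text{for all }\tau,\tau_0\in I.
\ee
It has the form $V_\tau=e^{i\beta(\tau)}W(f_\tau)\Gamma(e^{-i\tau h})$ with real $\beta$ and self-adjoint $h$, and
\be \label{eq:fnorm}
\|f_\tau\|=|g|\,|\tau|^{1/2}\,(1+O(|\tau|))\qquad\text{as }\tau\to0.
\ee
\end{theorem}

The proof is given in Sec.\ \ref{sec:proofstatic}.

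\paragraph{Remark.} Formally, the interaction Hamiltonian is $ig(a^\dagger(b)-a(b))$, where $b$ is the limit of $(b_\delta^++b_\delta^-)/2$. As $\|b_\delta^\pm\|$ grows like $\delta^{-1/2}$, this expression is UV divergent. In the partial wave $l=0$, \eqref{eq:staticibc} is an IBC of the type studied in \cite{LN,STT}. For $m=0$, it is also familiar from quantum stochastic calculus \cite{Gre}.

\section{The case of $N$ moving sources} \label{sec:general}

\subsection{The model}

Given $(X,u)$, choose an element of $G$ which maps $(0,e_0)$ to $(x_j,u_j)$ and apply it to $b_\delta^\pm$. As $\xi_\pm$ is rotation invariant, the result does not depend on the choice. For small $\delta$, it defines via \eqref{eq:localid} Cauchy data on a small disc orthogonal to $u_j$, and hence a vector $b_{j,\delta}^\pm\in\hh_X$. We put $B_j^\pm=\lim_{\delta\to0}a(b_{j,\delta}^\pm)$. The model consists of \eqref{eq:yeq} and, for $j=1,...,N$,
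\begin{align}
iu_j^\mu\partial_{x_j^\mu}\Psi&=M_j\Psi-\tfrac{ig}{2}\,(B_j^++B_j^-)\Psi, \label{eq:xeq}\\
(B_j^+-B_j^-)\Psi&=g\,\Psi. \label{eq:ibc}
\end{align}
Both equations couple $\Psi^{(n)}$ to the singularity of $\Psi^{(n+1)}$ at $y_{n+1}=x_j$.

They are understood along straight lines. A \textit{segment} is a family $(X(\tau),u)$ in $\X\times\Vel^N$, with $\tau$ in a compact interval, in which one source moves as $x_j(\tau)=x_j+\tau u_j$ and the other points stay fixed. We say that \eqref{eq:xeq}, \eqref{eq:ibc} hold on the segment if (S1) holds for $B_j^\pm$ and the following is true.
\begin{itemize}
\item[(S2$'$)] Let $F_1,...,F_n$ be twisted test spinors. On every compact subinterval on which their supports lie in $X(\tau)'$, the function
\[
\tau\mapsto\int\overline{F}_1(y_1)\otimes\cdots\otimes\overline{F}_n(y_n)\ \Psi^{(n)}(X(\tau),u;y_1,...,y_n)\,d^3y_1\cdots d^3y_n
\]
is absolutely continuous, and its derivative is given by \eqref{eq:xeq}.
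\end{itemize}

We call $\Psi$ \textit{localized} if it has two properties. There is a compact set $A$ such that $\Psi(X,u)=0$ unless $X\subset J(A)$. And for every $p\in\N$, the function $\|\Psi(X,u)\|\prod_j(u_j^0)^p$ is bounded when the $x_j$ range over a bounded set. The same definition applies to data on $\Sigma$, and localized data are dense in $\Hil_\Sigma$. A \textit{solution} is a localized wave function which satisfies \eqref{eq:xeq}, \eqref{eq:ibc} on every segment.

\subsection{Main results}

\begin{theorem}[Existence, uniqueness and probability conservation] \label{thm:main}
Let $N\in\N$, $m\geq0$, $g\in\R$, $\theta$ and $K$ be arbitrary, and let $\Sigma_0$ be a Cauchy surface.
\begin{enumerate}
\item All localized data on $\Sigma_0$ extend to a solution $\Psi$ of \eqref{eq:yeq}, \eqref{eq:xeq}, \eqref{eq:ibc}.
\item For every solution, $\|\Psi\|_\Sigma$ is independent of the Cauchy surface $\Sigma$. In particular, two solutions with the same data on $\Sigma_0$ agree as elements of every $\Hil_\Sigma$.
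\item The maps $\Psi|_{\Sigma_0}\mapsto\Psi|_{\Sigma_1}$ extend to unitary operators $U_{\Sigma_0}^{\Sigma_1}:\Hil_{\Sigma_0}\to\Hil_{\Sigma_1}$ with $U_{\Sigma_1}^{\Sigma_2}U_{\Sigma_0}^{\Sigma_1}=U_{\Sigma_0}^{\Sigma_2}$.
\end{enumerate}
\end{theorem}

The proof, given in Sec.\ \ref{sec:proofmain}, provides the explicit solution formula \eqref{eq:pathsum}. The next theorem shows that all sectors of Fock space take part in the dynamics, and that the coupling changes the motion of the sources.

\begin{theorem}[Particle creation and back-reaction] \label{thm:creation}
Consider normalized data $\phi(X,u)\,\Omega$ on the plane $t=0$, where $\phi$ is bounded and compactly supported in $\X\times\Vel^N$.
\begin{enumerate}
\item For every $n$, the probability of $n$ bosons at time $t\searrow0$ is
\be
\frac{(g^2t)^n}{n!}\ \Big\langle\Big(\sum_{j=1}^N\frac1{u_j^0}\Big)^{\!n}\Big\rangle+O(t^{n+1}),
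\ee
where $\langle\cdot\rangle$ is the expectation in the initial state. Thus each source initially emits at the rate $g^2$ per unit proper time.
\item Let $N=1$, $g\neq0$ and $K\neq0$. There are $\phi$, a set $E\subset\Vel$ and $c>0$ such that the probability $p_g(t)$ of $u\in E$ at time $t$ obeys $p_g(t)\leq p_0(t)-ct^3$ for small $t>0$.
\end{enumerate}
\end{theorem}

The proof is given in Sec.\ \ref{sec:proofcreation}. Permutations of the triples $(x_j,u_j,\varepsilon_j)$ map solutions to solutions, so the sources may also be taken to be identical particles.

\section{Lorentz invariance and causality} \label{sec:li}

An element $\Lambda\in G$ with spinor matrix $S[\Lambda]$ acts by
\be
(\Lambda\Psi)^{(n)}(X,u;y_1,...,y_n)=S[\Lambda]^{\otimes n}\,\Psi^{(n)}(\Lambda^{-1}X,\Lambda^{-1}u;\Lambda^{-1}y_1,...,\Lambda^{-1}y_n).
\ee
In contrast to the matrices of \cite{LN} and the coupling spinor of \cite{PT}, none of the parameters $m,g,\theta,K$ needs to be transformed.

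\begin{theorem}[Poincar\'e invariance and causality] \label{thm:li}
\leavevmode
\begin{enumerate}
\item $G$ maps solutions to solutions. The induced operators on $\Hil_\Sigma$ form a strongly continuous unitary representation of $G$. In particular, there is a self-adjoint Hamiltonian in every Lorentz frame.
\item If all particles are with probability one in a compact set $A\subset\Sigma_0$, then on $\Sigma_1$ all particles are with probability one in $J(A)$.
\item If $A$ is a bounded open subset of both $\Sigma_0$ and $\Sigma_1$, then the joint distribution of the numbers and positions of the particles in $A$ is the same on $\Sigma_0$ and on $\Sigma_1$.
\end{enumerate}
\end{theorem}

The proof is given in Sec.\ \ref{sec:proofli}. Statements 2 and 3 are versions of the two locality properties of hypersurface evolutions introduced in \cite{LT}.

\section{Why both ingredients are needed} \label{sec:need}

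An IBC requires a flux of probability through the collision configurations. No such flux is possible if the free Hamiltonian is essentially self-adjoint on smooth, compactly supported functions which vanish near these configurations. More precisely, if this happens in the highest sector of a truncated Fock space, then that sector decouples in every self-adjoint extension \cite[Thm.\ 3]{HT}. We then say that the collisions are \textit{removable}.

\begin{theorem} \label{thm:need}
The collisions are removable in each of the following cases.
\begin{enumerate}
\item The space dimension is $d\geq2$, there is no twist, and each particle has a Hamiltonian $-i\sum_kA_k\partial_k+A_0$ with bounded self-adjoint operators $A_0,...,A_d$ on an arbitrary internal Hilbert space.
\item The space dimension is $d=2$, the twist is present, and there is one source and one boson, both of which obey the Dirac equation.
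\end{enumerate}
\end{theorem}

The proof is given in Sec.\ \ref{sec:proofneed}. Case 1 is essentially the argument of \cite{Sve,HT}. It covers the sources \eqref{eq:source}, with $A_k=u^k/u^0$ and $A_0=(u^0)^{-1}M$ on $L^2(u^0du)$. For $d\geq3$, the space of collision-free ordered configurations is simply connected, so no twist is available. Hence 1+2 is the highest dimension in which our mechanism can work. Case 2 shows that the twist alone does not suffice: a flux carried by a Dirac particle behaves differently from a flux at rest.

\section{Proofs} \label{sec:proofs}

\subsection{Proof of theorem \ref{thm:static}} \label{sec:proofstatic}

\paragraph{The one-particle problem.} Let $h_{\min}$ be the closure of $H^{\rm Dirac}$ on twisted spinors in $C_c^\infty(\R^2\setminus\{0\})$, and let $h_{\max}=h_{\min}^*$. For $m=0$, the null solutions of \eqref{eq:radial} behave like $r^{\pm l}$. Hence the radial operators with $l\neq0$ are in the limit point case at $0$, and they are essentially self-adjoint \cite{Wei}. The bounded mass term does not change this. For $l=0$, the maximal and minimal domains are $H^1$ and $H^1_0$. Therefore
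\be \label{eq:domain}
D(h_{\max})=D(h_{\min})+\C\,\zeta\xi_++\C\,\zeta\xi_-,
\ee
where $\zeta(r)$ is a smooth, compactly supported function equal to $1$ near $0$. The functionals $\alpha_\pm(w)=w_{0,\pm}(0)$ are continuous in the graph norm, and integration by parts gives
\be \label{eq:green}
\langle w,h_{\max}v\rangle-\langle h_{\max}w,v\rangle=i\big(\overline{\alpha_+(w)}\alpha_+(v)-\overline{\alpha_-(w)}\alpha_-(v)\big).
\ee
So the restriction $h$ of $h_{\max}$ to $\{\alpha_+=\alpha_-\}$ is self-adjoint. Let $D_g$ be the dense affine subspace $\{w\in D(h_{\max}):\alpha_+(w)-\alpha_-(w)=g\}$.

\begin{lemma} \label{lem:oneparticle}
There are $f_\tau\in\hh$ satisfying \eqref{eq:fnorm} such that, for all $w\in D_g$, the function $w(\tau)=e^{-i\tau h}w+f_\tau$ stays in $D_g$, is continuous in the graph norm, and is the unique $C^1$ solution of $i\dot w=h_{\max}w$ in $D_g$ with $w(0)=w$. For every compact interval $I$, there is $C$ such that for all $\delta>0$ and $v\in\hh$,
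\be \label{eq:trace}
\int_I|\langle b_\delta^\pm,e^{-i\tau h}v\rangle|^2d\tau\leq C\|v\|^2,\qquad \int_I|\langle b_\delta^\pm,f_\tau\rangle|^2d\tau\leq C.
\ee
\end{lemma}

\begin{proof}
Put $w_g=g\zeta\xi_+$. Then $v=w-w_g\in D(h)$ has to solve $i\dot v=hv+h_{\max}w_g$. This gives the asserted solution, with
\be
f_\tau=(1-e^{-i\tau h})w_g-i\int_0^\tau e^{-ish}h_{\max}w_g\,ds.
\ee
For $m=0$ and $\tau>0$, \eqref{eq:radial} shows that $f_\tau$ equals $f^0_\tau=g\,1_{\{r<\tau\}}\xi_+$. For general $m$, Duhamel's formula gives $f_\tau=f_\tau^0-im\int_0^\tau e^{-i(\tau-s)h}\sigma_3f_s^0\,ds$. This proves \eqref{eq:fnorm}; negative $\tau$ are analogous.

For a solution in $D_g$ or in $D(h)$, \eqref{eq:radial} implies
\be
\big|(\partial_\tau\pm\partial_r)|w_{0,\pm}|^2\big|\leq m\big(|w_{0,+}|^2+|w_{0,-}|^2\big).
\ee
Integrating over $I\times(r,\infty)$, we find $\int_I|w_{0,\pm}(\tau,r)|^2d\tau\leq(1+m|I|)\sup_I\|w(\tau)\|^2$ for every $r$. The same bound holds for $\langle b_\delta^\pm,w(\tau)\rangle$, which is an average of $w_{0,\pm}(\tau,r)$ over $r$. Approximating $v$ from $D(h)$ and $0$ from $D_g$ yields \eqref{eq:trace}.
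\end{proof}

\paragraph{The group.} For $w\in D_g$, define
\be \label{eq:defV}
V_\tau e(w)=\exp\Big(-g\int_0^\tau\alpha_-(w(s))\,ds-\frac{g^2\tau}{2}\Big)\,e(w(\tau)).
\ee
For two solutions in $D_g$, \eqref{eq:green} gives $\frac{d}{d\tau}\langle w,v\rangle=g^2+g\,\overline{\alpha_-(w)}+g\,\alpha_-(v)$. Since $\langle e(w),e(v)\rangle=e^{\langle w,v\rangle}$, \eqref{eq:defV} preserves scalar products. It is continuous in $\tau$ and obeys the group law, so it extends to a strongly continuous unitary group.

The unitary operator $W(f_\tau)\Gamma(e^{-i\tau h})$ also maps $e(w)$ to a multiple of $e(w(\tau))$. The ratio $q(w)$ of the two factors satisfies $\overline{q(w)}q(v)=1$ for all $w,v\in D_g$. It is therefore a constant phase, and $V_\tau$ has the asserted form.

\paragraph{Formula \eqref{eq:duhamelstatic} defines a solution.} Let $P_n$ project onto the $n$-th sector. We have
\be
P_n\,a(b)V_\tau=P_nV_\tau\big(a(e^{i\tau h}b)+\langle b,f_\tau\rangle\big),\qquad \|P_nV_\tau(\mathcal N+1)^{1/2}\|\leq\sqrt{n+1}+\|f_\tau\|.
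\ee
The operator $(\mathcal N+1)^{-1/2}a(e^{i\tau h}b)$ contracts one variable of each sector with $e^{i\tau h}b$, without a combinatorial factor. Thus \eqref{eq:trace} implies, uniformly in $\delta$,
\be \label{eq:focktrace}
\int_I\|P_n\,a(b_\delta^\pm)V_\tau\Phi_0\|^2d\tau\leq C(n+1)\|\Phi_0\|^2\qquad\text{for all }\Phi_0\in\Fock(\hh).
\ee
If $\Phi(\tau)=V_\tau e(w)$ with $w\in D_g$, then $a(b_\delta^\pm)\Phi(\tau)\to\alpha_\pm(w(\tau))\Phi(\tau)$ uniformly on $I$. So (S1) holds, and differentiating \eqref{eq:defV} gives (S2) with $Z=0$. By \eqref{eq:focktrace} and density, both extend to $V_\tau\Phi_0$ for all $\Phi_0$, with strong convergence in (S1).

The integral in \eqref{eq:duhamelstatic} is a superposition of the solutions $V_\tau(V_{-s}Z(s))$, each switched on at time $s$. For this term, (S1) follows from \eqref{eq:focktrace}, Minkowski's inequality and dominated convergence. Condition (S2) follows from Fubini's theorem.

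\paragraph{Uniqueness.} It remains to show that a solution with $Z=0$ and $\Phi(\tau_0)=0$ vanishes. Put $Y=-gB^-\Phi-\frac{g^2}{2}\Phi$. We claim that for all $w_1,...,w_n\in D(h_{\max})$, the identity
\begin{align} \label{eq:fockgreen}
\frac{d}{d\tau}\langle\vw,\Phi^{(n)}\rangle=&-i\sum_k\langle h_{\max,k}\,\vw,\Phi^{(n)}\rangle+\langle\vw,Y^{(n)}\rangle\nonumber\\
&+\frac1{\sqrt n}\sum_{k}\Big\langle\vw_{\hat k},\ \overline{\alpha_+(w_k)}\,(B^+\Phi)^{(n-1)}-\overline{\alpha_-(w_k)}\,(B^-\Phi)^{(n-1)}\Big\rangle
\end{align}
holds in integrated form, where $\vw_{\hat k}$ is $\vw$ without its $k$-th factor.

For $w_k\in C_c^\infty$, this is (S2) combined with the IBC. We extend it one factor at a time. All terms are continuous in the graph norm of $w_k$, so by \eqref{eq:domain} only $w_k=\zeta\xi_\pm$ needs attention. With $\eta_\delta(r)=\int_0^{r/\delta}\rho$, we have $\eta_\delta w_k\in C_c^\infty$ and, for small $\delta$,
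\be
h_{\max}(\eta_\delta w_k)=\eta_\delta\,h_{\max}w_k\mp i\,b_\delta^\pm.
\ee
As $\delta\to0$, the last term produces the $k$-th boundary term of \eqref{eq:fockgreen}, by (S1). The other terms converge because $\eta_\delta\to1$ strongly. This proves the claim.

Now take a solution $w(\tau)$ in $D_g$, and set
\be
c_n=\langle e_n(w(\tau)),\Phi^{(n)}(\tau)\rangle,\qquad d_n=\langle e_n(w(\tau)),(B^-\Phi)^{(n)}(\tau)\rangle,\qquad c_{-1}=d_{-1}=0.
\ee
The function $\Phi^{(n)}$ is weakly continuous by (S2). The product rule, \eqref{eq:fockgreen} and the IBC give
\be
\dot c_n=g\,\overline{\alpha_+(w)}\,c_{n-1}-\tfrac{g^2}{2}c_n+g\,(d_{n-1}-d_n).
\ee
Integrate in $\tau$ and sum over $n\leq L$. The last terms telescope, and $\int_I|d_L|\leq C^{L+1}/\sqrt{L!}\to0$ by (S1). Thus $c=\langle e(w(\tau)),\Phi(\tau)\rangle$ solves $\dot c=(g\,\overline{\alpha_+(w)}-g^2/2)\,c$ with $c(\tau_0)=0$, and so $c=0$. At any given time, $w(\tau)$ is an arbitrary element of $D_g$. Hence $\Phi=0$. \qed

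\subsection{Proof of theorem \ref{thm:main}} \label{sec:proofmain}

We first move one source along a straight line. Then we show that the order in which the sources are moved along zigzags is irrelevant. Summing over zigzags yields the solution. Finally, we prove probability conservation.

\paragraph{Local decomposition.} A \textit{double cone} $O$ is the domain of dependence of an open round disc in a spacelike plane, called its base. We say that $O$ \textit{isolates} $x_j$ if $x_j\in O$ and $\overline O$ is spacelike to the other sources.

Finitely many pairwise spacelike closed discs or points always lie in a Cauchy surface. To see this, enlarge them slightly, extend their height function with the same Lipschitz constant, which is less than $1$, and convolve with a narrow symmetric mollifier. In the same way, the base of $O$ can be deformed away from its edge so that it passes through a given point of $O$, or so that it contains the base of a given double cone $O_1$ with $\overline{O}_1\subset O$.

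If $O$ isolates $x_j$, we split the Cauchy data into those on the deformed base and the rest:
\be \label{eq:split}
\hh_X=\kk(O,x_j)\oplus\rr(O),\qquad \Fock(\hh_X)=\Fock(\kk(O,x_j))\otimes\Fock(\rr(O)).
\ee
By (F2), the two summands are spanned by the $w_X(F)$ with $F$ supported in $O\cap X'$ and in $\overline O{}'\cap X'$, respectively. By \eqref{eq:localid}, $\kk(O,x_j)$ is the same space as for the single source $x_j$. The space $\rr(O)$ does not depend on the position of $x_j$ in $O$.

\begin{lemma}[Moving one source] \label{lem:move}
For every segment, there are unitary operators $V(\tau,\tau_0):\Fock(\hh_{X(\tau_0)})\to\Fock(\hh_{X(\tau)})$ of the form $e^{i\beta}W(f)\Gamma(T)$, with $V(\tau_2,\tau_1)V(\tau_1,\tau_0)=V(\tau_2,\tau_0)$. They are Borel functions of the segment, do not depend on the $u_k$ with $k\neq j$, and have the following properties.
\begin{enumerate}
\item[(a)] A bounded Borel section $\Phi$ over the segment solves \eqref{eq:xeq}, \eqref{eq:ibc}, with $M_j\Psi$ replaced by a bounded Borel section $Z$, if and only if for all $\tau,\tau_0$,
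\be \label{eq:duhamel}
\Phi(\tau)=V(\tau,\tau_0)\Phi(\tau_0)-i\int_{\tau_0}^\tau V(\tau,s)Z(s)\,ds.
\ee
\item[(b)] If $O$ isolates $x_j(\tau)$ for all $\tau$, then $V=V^O\otimes1$ with respect to \eqref{eq:split}, and $V^O$ is the same as for a single source.
\item[(c)] If $\supp F\subset X(\tau)'$ for all $\tau$, then $Tw_{X(\tau_0)}(F)=w_{X(\tau)}(F)$, and this vector is orthogonal to $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N=1$ first. After applying an element of $G$, the source rests on the time axis. We identify $\hh_{X(\tau)}$ with $\hh$ by taking data on the plane $t=\tau$. Let $w(\tau)$ be the data of $w_{X(\tau)}(F)$. As long as $\supp F$ is spacelike to the source, $w_{X(\tau)}(F)$ vanishes near the source, and a small change of $\tau$ does not alter it near that plane. So $w(\tau)$ is a smooth solution of the Dirac equation with values in $C_c^\infty(\R^2\setminus\{0\})$, and
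\be
w(\tau)=e^{-i(\tau-\tau_0)h}w(\tau_0).
\ee
By (F2), $w(\tau_0)$ can be any element of $C_c^\infty(\R^2\setminus\{0\})$. The product rule now shows that (S2$'$) is equivalent to (S2). Thm.\ \ref{thm:static} thus gives (a) with $V(\tau,\tau_0)=V_{\tau-\tau_0}$.

By \eqref{eq:green}, $\langle w(\tau),v(\tau)\rangle$ is constant for every solution $v(\tau)$ in $D_g$. Hence $w(\tau)\perp f_{\tau-\tau_0}$, which proves (c). In the situation of (b), it follows that $T$ is the identity on $\rr(O)$ and that $f\perp\rr(O)$. This proves (b) and defines $V^O$.

Now let $N$ be arbitrary, and suppose that $O$ isolates $x_j(\tau)$ for all $\tau$. We restate (S2$'$) in terms of double cones $O_1$ with $\overline O_1\subset O$. It is equivalent to the following condition: while $x_j(\tau)\in O_1$, the projection of $\Phi^{(n)}$ to the fixed space $\rr(O_1)^{\otimes n}$ obeys the projection of \eqref{eq:xeq} in integrated form. One direction holds because the $w_X(F)$ span $\rr(O_1)$. For the other, note that compact sets spacelike to $x_j(\tau_0)$ are also spacelike to a small $\overline O_1$ around that point.

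We have $\rr(O_1)=(\kk(O,x_j)\ominus\kk(O_1,x_j))\oplus\rr(O)$. The first summand consists of the data on an annulus in $O$, and it is the same as for a single source. Moreover, $b_{j,\delta}^\pm\in\kk(O,x_j)$ for small $\delta$. Thus (S1) and (S2$'$) involve $\rr(O)$ only as an abstract separable, infinite-dimensional Hilbert space, and we may replace it by the corresponding space for $N=1$. This proves (a) with $V=V^O\otimes1$. Since (a) characterizes $V$, the choice of $O$ does not matter.

A general segment is treated by subdivision, as (S1) and (S2$'$) are local in $\tau$. Statement (c) follows from (b) if we use double cones whose closures are spacelike to $\supp F$.

Finally, for $N=1$, the scalar products of $f$ and $Tw_X(F)$ with other vectors of the form (F2), and the phase $e^{i\beta}$, are continuous in $(x,u,\tau)$. This is because $G$ acts continuously on test spinors. By (b), $V$ is then Borel for short segments, and by composition for all segments.
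\end{proof}

A \textit{zigzag} is a compact, piecewise straight timelike curve with finitely many kinks, along which time is monotone. It may be a single point. Kinks need no separate analysis, because $\hh_X$ does not depend on the velocities.

\begin{lemma}[Consistency] \label{lem:consistency}
Let $X\in\X$, let $\tilde x_1,...,\tilde x_N$ be pairwise spacelike, and let $z=(z_1,...,z_N)$ be pairwise disjoint zigzags from $x_j$ to $\tilde x_j$. Then the sources can be moved along $z$ from $X$ to the points $\tilde x_j$ by finitely many segments. The final labels, and the product $V^z$ of the corresponding operators of Lemma \ref{lem:move}, do not depend on how this is done.
\end{lemma}

\begin{proof}
Choose Cauchy surfaces through the initial and through the final points, with height functions $t_0$ and $t_1$. The graphs $\Sigma_s$ of $(1-s)t_0+st_1$, $s\in[0,1]$, are Cauchy surfaces, and each meets each $z_j$ exactly once. This gives a continuous path of spacelike configurations along $z$. As being spacelike is an open condition, we can replace it by a staircase in which one source moves at a time.

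To compare two such routes, we first prolong the zigzags. Their later endpoints $p_j$ are pairwise spacelike. Indeed, if $p_j=\tilde x_j$ and $p_k=x_k$, then $p_j\in J^+(p_k)$ would imply $\tilde x_j\in J^+(\tilde x_k)$, and $p_k\in J^+(p_j)$ would imply $x_k\in J^+(x_j)$. The same holds for the earlier endpoints. Attach rays parallel to the time axis at both ends of each $z_j$. The future ray of $z_j$ lies in $J^+(p_j)$, while $z_k$ and its past ray lie in $J^-(p_k)$, and two future rays have different spatial positions. Together with the time-reversed argument, this shows that the prolonged curves are still disjoint.

Parametrize them by time, and let $S\subset\R^N$ be the open set of $(t_1,...,t_N)$ for which the $z_j(t_j)$ are pairwise spacelike. For each $c\in\R$, $S$ is preserved if all $t_j$ are replaced by $\min(t_j,c)$. If $t_j,t_k>c$, this follows from disjointness. If $t_j>c\geq t_k$, it holds because $z_j(c)\in J^+(z_k(t_k))$ would imply $z_j(t_j)\in J^+(z_k(t_k))$. The same is true for the maximum. Cutting off all $t_j$ at $\pm s\max_k|t_k|$ and letting $s$ run from $1$ to $0$ therefore contracts $S$ to a point. In particular, the labels are single-valued on $S$.

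Each point of $S$ has a box-shaped neighborhood in which the sources stay in double cones $O_j$ with pairwise spacelike closures. There, $\hh_X$ is the direct sum of the spaces $\kk(O_j,x_j)$ and a fixed remainder. By Lemma \ref{lem:move}(b), moving the $j$-th source acts only on the tensor factor $\Fock(\kk(O_j,x_j))$, and it does so independently of the other sources. Hence, within the box, the product along a staircase depends only on its endpoints. Since $S$ is simply connected, subdividing a homotopy gives the same conclusion on all of $S$.
\end{proof}

We set $V^z=0$ if two of the zigzags meet. Then $V^z$ is a Borel function of $z$, because disjointness is an open condition and locally $V^z$ is a fixed finite product.

\paragraph{Solution formula.} Given $(x,u)$, follow the straight line with velocity $u$ from $x$ towards $\Sigma_0$. At elapsed proper times $s_1<\cdots<s_k$, all before $\Sigma_0$ is reached, change the velocity to $v_1,...,v_k$, and stop on $\Sigma_0$. On the set of these zigzags, with $k\geq0$ arbitrary, define the complex measure
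\be
d\mu_{x,u}=(\mp i)^k\,K(u\cdot v_1)K(v_1\cdot v_2)\cdots K(v_{k-1}\cdot v_k)\ ds_1\cdots ds_k\,dv_1\cdots dv_k.
\ee
The upper sign applies if $x$ lies in the future of $\Sigma_0$, and the straight line has weight $1$. For localized data $\Psi_0$, put
\be \label{eq:pathsum}
\Psi(X,u)=\int V^z\,\Psi_0(X_z,u_z)\ \prod_{j=1}^Nd\mu_{x_j,u_j}(z_j).
\ee
Here $(X_z,u_z)$ consists of the positions, labels and velocities of $z$ on $\Sigma_0$, and $V^z$ transports from $X_z$ to $X$.

If the $x_j$ range over a bounded set, the proper lengths of all zigzags are bounded by some $L$. The families with $k$ kinks in total then have total variation at most $(N\kappa L)^k/k!$. As $K$ has compact support, a kink changes $u^0$ at most by a fixed factor $C_K$. Consequently, these families contribute at most
\be \label{eq:kinkbound}
\frac{(N\kappa L\,C_K^p)^k}{k!}\ \sup\Big(\|\Psi_0\|\prod_j(u_j^0)^p\Big)
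\ee
to $\|\Psi(X,u)\|\prod_j(u_j^0)^p$. So \eqref{eq:pathsum} converges absolutely. Since zigzags are timelike, $\Psi$ is localized, and it equals $\Psi_0$ on $\Sigma_0$.

Next, consider a segment on which $x_j(\tau)$ lies in the future of $\Sigma_0$, and let $\tau_0<\tau$. Take a family $z$ ending at $X(\tau)$ whose $j$-th member has no kink between $x_j(s)$ and $x_j(\tau)$, for some $s\in[\tau_0,\tau]$. Let $\tilde z$ be the family with this piece removed. The piece is spacelike to the other $x_k$, while $z_k\subset J(x_k)$. So $z$ is disjoint if and only if $\tilde z$ is. In either case, Lemma \ref{lem:consistency} gives
\be
V^z=V(\tau,s)\,V^{\tilde z}.
\ee
Now sort the $z_j$ in \eqref{eq:pathsum} by their last kink. Those without a kink after $\tau_0$ contribute $V(\tau,\tau_0)\Psi(X(\tau_0),u)$. The others contribute $-i\int_{\tau_0}^\tau V(\tau,s)(M_j\Psi)(X(s),u)\,ds$. This is \eqref{eq:duhamel} with $Z=M_j\Psi$. Segments in the past of $\Sigma_0$ are treated in the same way, and a segment which crosses $\Sigma_0$ is split in two. By Lemma \ref{lem:move}(a), $\Psi$ is a solution. This proves statement 1.

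\paragraph{Probability conservation.} Let $\Psi$ be any solution. Let $\Sigma_0,\Sigma_1$ have the height functions $t_0,t_1$, and let $\Sigma_s$ be the graph of $t_s=(1-s)t_0+st_1$. The pairs $(x,u)$ with $x\in\Sigma_s$ parametrize the timelike straight lines $\ell$. The measure
\be \label{eq:dl}
d\ell=u\cdot\nu\,d\sigma\,du=(u^0-\vu\cdot\nabla t_s)\,d^2\vx\,du
\ee
does not depend on $s$, because $d^3x\,du=d\ell\,d\tau$. The proper time $\tau(s)$ at which $\ell$ meets $\Sigma_s$ satisfies
\be \label{eq:taudot}
\dot\tau(s)=\frac{(t_1-t_0)(\vx)}{u^0-\vu\cdot\nabla t_s}.
\ee
In $\R^{1+2}$, almost every $N$-tuple of lines is pairwise disjoint. Fix such a tuple and a continuous choice of labels. By Lemma \ref{lem:consistency}, we can identify the Fock spaces of all spacelike configurations on these lines. Then $\Psi$ becomes a function of the proper times $\tau_1,...,\tau_N$ with values in a fixed Hilbert space. By \eqref{eq:duhamel}, it obeys $\partial_{\tau_j}\Psi=-iM_j\Psi$ in integrated form on every coordinate interval.

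For $k\neq j$, we may apply $M_j$ to \eqref{eq:duhamel} for the $k$-th source, as the operators $V$ in it do not depend on $u_j$. This shows that $M_j\Psi$ is locally uniformly Lipschitz in the $\tau_k$ with $k\neq j$. Let $\Psi_s$ be the value of $\Psi$ at the configuration in which the lines meet $\Sigma_s$. Changing one variable at a time, we obtain
\be
\Psi_{s+\Delta}-\Psi_s=-i\sum_j\int_s^{s+\Delta}\dot\tau_j(s')\,(M_j\Psi)_{s'}\,ds'+O(\Delta^2),
\ee
uniformly in $s$. Subdividing the interval removes the error term. Hence $\Psi_s$ is Lipschitz, and for almost every $s$,
\be \label{eq:balance}
\frac{d}{ds}\|\Psi_s\|^2=2\sum_j\dot\tau_j(s)\ {\rm Im}\,\langle\Psi_s,(M_j\Psi)_s\rangle.
\ee
Sum over the labels, and integrate over the lines and over $s\in[0,1]$. The integrals converge absolutely, because $\Psi$ is localized and the part of $J(A)$ between $\Sigma_0$ and $\Sigma_1$ is compact for compact $A$. The left side gives $\|\Psi\|^2_{\Sigma_1}-\|\Psi\|^2_{\Sigma_0}$. On the right side, \eqref{eq:dl} and \eqref{eq:taudot} give
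\be
\dot\tau_j\,d\ell_j=(t_1-t_0)(\vx_j)\,d^2\vx_j\,du_j,
\ee
in which the weight no longer depends on $u_j$. As $M$ is symmetric, $\int\langle\Psi,M_j\Psi\rangle\,du_j$ is real, and the right side vanishes. This proves statement 2.

The map $\Psi|_{\Sigma_0}\mapsto\Psi|_{\Sigma_1}$ is thus a well-defined isometry which sends localized data to localized data. Uniqueness gives the composition law. In particular, $U_{\Sigma_1}^{\Sigma_0}$ is the inverse of $U_{\Sigma_0}^{\Sigma_1}$. This proves statement 3. \qed

\subsection{Proof of theorem \ref{thm:creation}} \label{sec:proofcreation}

We use \eqref{eq:pathsum}. On the support of $\phi$, the distances between the sources are bounded below. So for small $t$, the zigzags of every contributing family lie in double cones with pairwise spacelike closures. By Lemma \ref{lem:move}(b), $V^z\Omega$ is a phase times $W(f_z)\Omega$. Here $f_z$ is a sum with one term for each straight piece, and a piece of proper length $\tau\leq t$ contributes a vector of norm $\|f_\tau\|$. The contributions of different sources are orthogonal.

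\textit{Statement 1.} For the family without kinks, \eqref{eq:fnorm} gives $\|f_z\|^2=g^2t\sum_j1/u_j^0+O(t^2)$. The boson number in $W(f_z)\Omega$ is Poisson distributed with mean $\|f_z\|^2$. This yields the main term. For a family with $k\geq1$ kinks, the $n$-th sector of $W(f_z)\Omega$ has norm at most $\|f_z\|^n\leq(C(k+N)\sqrt t)^n$. By \eqref{eq:kinkbound} with $L=t$, all these families together contribute $O(t^{1+n/2})$ to the norm of the $n$-th sector. The claim follows.

\textit{Statement 2.} Choose $u_*\neq e_0$ with $K(u_*\cdot e_0)\neq0$. Take small compact neighborhoods $E_0$ of $e_0$ and $E$ of $u_*$ such that $K(u\cdot v)$ has a fixed strict sign on $E\times E_0$ and
\be
q_0:=\max_{E_0}v^0\ <\ q_1:=\min_Eu^0.
\ee
Let $\phi$ be a positive constant on $\{|\vx|\leq1,\ u\in E_0\}$ and zero elsewhere, and write $\phi_z=\phi(X_z,u_z)$. For $g=0$, we have $V^z\Omega=\Omega$. Therefore
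\be \label{eq:recoil}
p_0(t)-p_g(t)={\rm Re}\sum_\varepsilon\int d^2\vx\int_Eu^0du\iint\overline{d\mu_{x,u}(z)}\,d\mu_{x,u}(\tilde z)\ \phi_z\phi_{\tilde z}\,\big(1-\langle V^z\Omega,V^{\tilde z}\Omega\rangle\big).
\ee
Both zigzags need at least one kink. With $k$ kinks, we have $\|V^z\Omega-\Omega\|\leq(k+1)\omega(t)$, where $\omega(t)=\sup_{0\leq\tau\leq t}\|V_\tau\Omega-\Omega\|\to0$. Hence the pairs with three or more kinks in total contribute $o(t^3)$.

The pairs with one kink each have positive weight, and
\be
{\rm Re}\big(1-\langle V^z\Omega,V^{\tilde z}\Omega\rangle\big)\geq1-e^{-\|f_z-f_{\tilde z}\|^2/2}\geq0.
\ee
For a lower bound, keep only those for which the kink of $z$ occurs before time $\eta t$ and that of $\tilde z$ after time $(1-\eta)t$. For these, \eqref{eq:fnorm} and the triangle inequality give
\be
\|f_{\tilde z}\|-\|f_z\|\geq|g|\sqrt t\,\Big(\sqrt{(1-\eta)/q_0}-\sqrt{1/q_1}-2\sqrt\eta-O(t)\Big).
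\ee
For a small fixed $\eta>0$, this is at least a positive constant times $\sqrt t$. The total weight of these pairs is at least a positive constant times $t^2$. So \eqref{eq:recoil} is at least $ct^3$ for small $t$. \qed

\subsection{Proof of theorem \ref{thm:li}} \label{sec:proofli}

\textit{Statement 1.} An element $\Lambda\in G$ maps $\hh_X$ unitarily to $\hh_{\Lambda X}$. It maps segments to segments, $w_X(F)$ to $w_{\Lambda X}(\Lambda F)$, and $b_{j,\delta}^\pm(X,u)$ to $b_{j,\delta}^\pm(\Lambda X,\Lambda u)$. It commutes with $M_j$ and preserves localization. Hence it maps solutions to solutions. By Thm.\ \ref{thm:main},
\be
\|\Lambda\Psi\|_\Sigma=\|\Psi\|_{\Lambda^{-1}\Sigma}=\|\Psi\|_\Sigma,
\ee
so we obtain a unitary representation. Its matrix elements are Borel functions of $\Lambda$, because solutions are Borel sections. A weakly measurable unitary representation of a Lie group on a separable Hilbert space is strongly continuous.

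For the other two statements, it suffices by density to consider localized data.

\textit{Statement 2.} By \eqref{eq:pathsum}, the sources stay in $J(A)$. Fix $X\subset\Sigma_1\cap J(A)$ and $y\in\Sigma_1\setminus J(A)$. All contributing zigzags lie in the union of the compact sets $J^\pm(A)\cap J^\mp(x_j)$. Every point $p$ of this union is spacelike to $y$. For instance, let $p\in J^+(A)\cap J^-(x_j)$. Then $y\in J^+(p)$ would imply $y\in J(A)$, and $y\in J^-(p)$ would imply $y=x_j$.

Let $F$ be supported in a sufficiently small neighborhood of $y$. Then the data of $w_{X_z}(F)$ on $\Sigma_0$ vanish on $A$, so $a(w_{X_z}(F))$ annihilates $\Psi_0(X_z,u_z)$. By Lemma \ref{lem:move}(c), we have $a(w_X(F))V^z=V^za(w_{X_z}(F))$. Thus $a(w_X(F))\Psi(X,u)=0$. By (F2), there is no boson near $y$.

\textit{Statement 3.} Let $Q$ be multiplication by a bounded real function of the configuration of the particles in $A$. We repeat the proof of probability conservation. The set $\overline A$ lies in every $\Sigma_s$. A source whose line meets $\overline A$ does not move with $s$. The other sources stay spacelike to $\overline A$, and hence to the domain of dependence of $A$. By (F2) and Lemma \ref{lem:move}(c), the transport along the lines acts trivially on the tensor factor $\Fock(L^2(A))$. So $Q$ is independent of $s$ after the identification of the Fock spaces, and \eqref{eq:balance} holds with $Q$ inserted in all scalar products. As $Q$ commutes with the $M_j$, the right side again integrates to zero. \qed

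\subsection{Proof of theorem \ref{thm:need}} \label{sec:proofneed}

\textit{Case 1.} By Fourier transformation, the free Hamiltonian of each sector is essentially self-adjoint on $C_c^\infty$. Its graph norm is bounded by the $H^1$ norm. The collision set is a finite union of subspaces of codimension $d\geq2$, so the test functions vanishing near it are dense in $H^1$.

\textit{Case 2.} Let $P$ be the total momentum. In the relative coordinate, which ranges over $\R^2\setminus\{0\}$, the Hamiltonian at fixed $P$ is
\be
D=-i\sum_{k=1}^2(1\otimes\sigma_k-\sigma_k\otimes1)\,\partial_k
\ee
plus a Hermitian matrix which is bounded for bounded $P$. It thus suffices to show that $D$ is essentially self-adjoint on twisted test functions.

Let $s_0\in\C^2\otimes\C^2$ be the singlet, and let $s_k=(1\otimes\sigma_k)s_0=-(\sigma_k\otimes1)s_0$ for $k=1,2,3$. These four vectors are orthonormal. The matrix $1\otimes\sigma_k-\sigma_k\otimes1$ maps $s_0$ to $2s_k$, and $s_l$ to $2\delta_{kl}s_0$. Hence
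\be
D=-2i\begin{pmatrix}0&{\rm div}\\ \nabla&0\end{pmatrix}\oplus0.
\ee
The adjoints of the minimal and maximal gradient are, up to sign, the maximal and minimal divergence. So $D$ is essentially self-adjoint if the minimal and maximal gradient agree.

Let $f$ be a twisted function with $f,\nabla f\in L^2(\R^2\setminus\{0\})$. The truncations $f\min(1,k/|f|)$ converge to $f$ in the graph norm, so we may assume that $f$ is bounded. In two dimensions, there are smooth $0\leq\chi_\delta\leq1$ which vanish near $0$ and satisfy $\chi_\delta\to1$ pointwise and $\|\nabla\chi_\delta\|_2\to0$. Then $\chi_\delta f\to f$ in the graph norm. A cutoff at infinity and local mollification show that $f$ lies in the minimal domain. \qed

\section{Discussion} \label{sec:discussion}

We have shown that particle creation by IBCs is compatible with exact Poincar\'e invariance, with causality, and with probability conservation on all Cauchy surfaces. This remains true in two space dimensions, where the wave function diverges at the sources, and it requires no bound on the number of bosons. Lienert and Nickel \cite{LN} anticipated that a higher-dimensional model would involve singular wave functions and integrals around the collision set, and this is the form that \eqref{eq:ibc} takes. In the terms of Sec.\ \ref{sec:need}, the obstruction found in \cite{Sve,HT} can be overcome in 1+2 dimensions by topology, without an external field.

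The model has clear limitations. Its Dirac particles include negative energy states, as in \cite{LN,PT,LNT}, and the sources admit spacelike momenta. It therefore does not satisfy the spectrum condition of axiomatic quantum field theory. It would be interesting to know whether a version with fermionic $y$-particles and a filled Dirac sea exists.

Furthermore, we do not obtain a model in 1+3 dimensions, and Thm.\ \ref{thm:need} shows that no twist of the present kind can provide one. The natural substitute there is a magnetic monopole, which also has a singular partial wave of angular momentum zero. Its field is not flat, however, so it cannot follow a source instantaneously. A causal model of that kind would presumably have to include a dynamical gauge field.

\end{document}
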